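\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question*}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\epsilon}

\title[Jacobi-Trudi determinants over finite fields]{Jacobi-Trudi Determinants over Finite Fields:\\ Uniform Bounds, Equality Cases, and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the probability that a Schur function $s_\lambda$ vanishes under a uniformly random homomorphism from the ring of symmetric functions to $\F_q$. Anzis, Chen, Gao, Kim, Li, and Patrias showed that it is at least $1/q$ and equals $1/q+O_\lambda(q^{-2})$. We prove that it is less than $1/(q-1)$ for every shape. For each $q$ we determine the shapes with probability exactly $1/q$; when $q$ is even, one of them is missing from the known classification. Every other shape has probability $1/q+1/q^2+O(|\lambda|/q^3)$. We also prove their independence conjecture for staircases and disprove their quasi-polynomiality conjecture. In fact, these probabilities generate the point counts of all systems of polynomial equations over $\Z$.
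\end{abstract}

\maketitle

\section{Introduction}

A homomorphism from the ring $\Lambda$ of symmetric functions over $\Z$ to $\F_q$ is a free choice of images for $h_1,h_2,\ldots$. Make these choices independently and uniformly, and write $P_\lambda(q)=P(s_\lambda\mapsto0)$. Equivalently, $P_\lambda(q)$ is the probability that a random Jacobi-Trudi matrix of shape $\lambda$ is singular. Anzis, Chen, Gao, Kim, Li, and Patrias \cite[Corollary 5.2 and the proof of Theorem 5.5]{A} showed that
\begin{equation}\label{eq:old}
\frac1q\le P_\lambda(q)\le\frac1q+\frac{d(d-1)}{q^2},
\end{equation}
where $d$ is the side of the Durfee square of $\lambda$. Their Theorem 7.8 asserts that the lower bound is attained only by hooks, rectangles, and staircases. These results leave the following question.

\begin{question*}
How far above $1/q$ can $P_\lambda(q)$ lie, how close to $1/q$ can it come without equality, and what kind of function of $q$ is it?
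\end{question*}

Other work on the problem concerns special shapes. Rectangles give Hankel matrices, whose ranks were studied by Daykin \cite{Day}, Elkies \cite{Elk}, and Dwivedi and Grinberg \cite{DG}. Dwivedi, Blasiak, and Grinberg \cite{DBG} computed $P_\lambda(q)$ for a large class of shapes whose parts form an arithmetic progression. For these shapes they confirmed the conjecture \cite[Conjecture 5.10]{A} that a partition with $k$ parts satisfies
\begin{equation}\label{eq:conj}
P_\lambda(q)\le1-\prod_{i=1}^k(1-q^{-i}).
\end{equation}
We know of no earlier improvement of \eqref{eq:old} that applies to all shapes.

Section~\ref{sec:prelim} sets up our main tool, the Giambelli matrix. In Section~\ref{sec:general} we remove the dependence on $\lambda$ from the upper bound.

\begin{thm*}[Theorem~\ref{thm:upper} and Proposition~\ref{prop:two}]
For all $\lambda$ and $q$,
\[
P_\lambda(q)\le\frac1q+\frac1{q^2}+\cdots+\frac1{q^d}<\frac1{q-1}.
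\]
Moreover, $P_\lambda(2)\le11/12$.
\end{thm*}

In Section~\ref{sec:class} we find the equality cases over each field, and show that a gap separates them from all other shapes.

\begin{thm*}[Theorem~\ref{thm:main}]
We have $P_\lambda(q)=1/q$ if and only if $\lambda$ is a hook, a rectangle, or a staircase, or $q$ is even and $\lambda=(5,2,1,1,1)$. In every other case,
\[
\frac1q+\frac1{q^2}-\frac{|\lambda|}{q^3}\le P_\lambda(q)<\frac1q+\frac1{q^2}+\frac{2}{q^3}.
\]
\end{thm*}

Thus the coefficient $d(d-1)$ in \eqref{eq:old} has true value $0$ or $1$. The theorem also corrects \cite[Theorem 7.8]{A}, which holds for odd $q$ but has exactly one counterexample for each even $q$. Our proof does not use that result.

Section~\ref{sec:indep} proves \cite[Conjecture 8.7]{A} on the independence of staircases. Section~\ref{sec:form} disproves \cite[Conjecture 5.8]{A}, which predicts that $P_\lambda(q)$ is a quasi-polynomial divided by a power of $q$. The shape $(12,8,7,5,5)$ is a counterexample, and the following much stronger statement holds.

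\begin{thm*}[Theorem~\ref{thm:universal}]
The number of solutions in $\F_q$ of any finite system of polynomial equations over $\Z$ is a finite linear combination of functions $P_\lambda(q)$, with coefficients that are rational functions of $q$.
\end{thm*}

This is modeled on the theorem of Belkale and Brosnan \cite{BB} for graph hypersurfaces.

We do not prove \eqref{eq:conj}. We obtain it only up to an additive error of $3/q^3$, as explained in Section~\ref{sec:open}.

\section{Symmetric functions and Giambelli matrices}\label{sec:prelim}

Throughout, $q$ is a power of a prime $p$ and $\lambda$ is a nonempty partition with conjugate $\lambda'$. A \emph{hook} is a partition $(a,1^m)$, a \emph{rectangle} is a partition $(a^m)$, and a \emph{staircase} is a partition $\delta_k=(k,k-1,\ldots,1)$. We refer to \cite{Mac} for background.

We identify each $h_m$ with its image in $\F_q$, and record a homomorphism by the series
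\[
H=1+h_1z+h_2z^2+\cdots,\qquad E=1/H=\sum_{m\ge0}\eps_mz^m,\qquad\eps_m=(-1)^me_m.
\]
Since $\eps_m+h_m$ is a polynomial in $h_1,\ldots,h_{m-1}$, the series $E$ is also uniformly random. Write $[z^m]F$ for a coefficient of a series $F$, and $F_{\le m}$ for its truncation after degree $m$. For $a,b\ge0$ put
\[
\gamma(a,b)=\sum_{m=0}^bh_{a+b+1-m}\,\eps_m=[z^{a+b+1}]HE_{\le b}=-[z^{a+b+1}]EH_{\le a}.
\]

Let $d$ be the \emph{Durfee size} of $\lambda$, the largest integer with $\lambda_d\ge d$. List the numbers $\lambda_m-m$ for $m\le d$ in \emph{increasing} order as $\alpha_1<\cdots<\alpha_d$. Define $\beta_1<\cdots<\beta_d$ in the same way from $\lambda'$, and write $\lambda=(\alpha\mid\beta)$. Any two increasing lists of nonnegative integers of equal length arise in this way.

\begin{thm}[Giambelli's identity {\cite[I.3, Example 9]{Mac}}]
The Schur function of the hook $(a\mid b)$ is $(-1)^b\gamma(a,b)$, and $s_\lambda=\pm\det G$, where $G=(\gamma(\alpha_m,\beta_n))_{m,n=1}^d$.
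\end{thm}

Following \cite{A}, we attach to $G_{mn}$ a \emph{label}, namely $\ell_{mn}=\alpha_m+\beta_n+1$. Labels increase strictly along rows and down columns, and
\begin{equation}\label{eq:label}
G_{mn}=h_{\ell_{mn}}+(\text{a polynomial in variables of smaller index}).
\end{equation}
If $h_m$ has weight $m$, then $G_{mn}$ is homogeneous of weight $\ell_{mn}$. Replacing $(\lambda,H)$ by $(\lambda',E)$ turns $G$ into $-G^T$. We call this symmetry \emph{conjugation}.

\begin{ex}\label{ex:sporadic}
Let $\lambda=(5,2,1,1,1)=(0,4\mid0,4)$. Then $s_\lambda=h_1s_{(5,1^4)}-h_5e_5$. If $h_1\ne0$, exactly one value of $h_9$ makes this zero. If $h_1=0$, then $e_5=h_5-2h_2h_3$, so in characteristic $2$ we get $s_\lambda=h_5^2$. Hence $P_\lambda(q)=1/q$ for every even $q$.
\end{ex}

Let $G^{(m)}$ be the upper left $m\times m$ block of $G$, and put $G'=G^{(d-1)}$. For $d\ge2$, the block $G'$ is the Giambelli matrix of the partition $\mu$ obtained by deleting the first row and first column of $\lambda$. Define two events:
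\begin{align*}
X&:\ \text{the first $d-1$ rows of $G$ are linearly dependent;}\\
Y&:\ \text{the first $d-1$ columns of $G$ are linearly dependent.}
\end{align*}
Each forces both $G$ and $G'$ to be singular. Both hold if $G'$ has corank at least $2$.

Suppose $G'$ is singular. Let $j$ be least such that the first $j$ columns of $G'$ are dependent, and let $(v_1,\ldots,v_j)$ be their relation with $v_j=1$. Define $i$ and $(u_1,\ldots,u_i)$ in the same way from the rows of $G'$, and set
\[
x=\sum_{m\le j}G_{dm}v_m,\qquad y=\sum_{m\le i}u_mG_{md}.
\]

\begin{lem}\label{lem:border}
\begin{enumerate}[(a)]
\item If $G'$ is nonsingular and all other variables are fixed, exactly one value of $h_{\ell_{dd}}$ makes $G$ singular.
\item The event that $G'$ is singular with a given value of $j$ depends only on the $h_m$ with $m\le\ell_{d-1,j}$. On this event, $x-h_{\ell_{dj}}$ depends only on the $h_m$ with $m<\ell_{dj}$. The same holds for $i$ and $y$, with $\ell_{i,d-1}$ and $\ell_{id}$.
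\item If $x=0$ then $Y$ holds, and if $y=0$ then $X$ holds. If $G'$ has corank one, the converses hold, and $G$ is nonsingular exactly when $xy\ne0$. If also $x=y=0$, exactly one value of $h_{\ell_{dd}}$ gives $G$ corank two.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (a) and (b) follow from \eqref{eq:label}; the event in (b) and the vector $v$ involve only the first $j$ columns of $G'$. The first assertion of (c) is immediate. If $G'$ has corank one, row and column operations reduce $G$ to the direct sum of an identity matrix and $\left(\begin{smallmatrix}0&y\\x&w\end{smallmatrix}\right)$, where $w-h_{\ell_{dd}}$ does not involve $h_{\ell_{dd}}$. This gives the rest.
\end{proof}

\section{General results}\label{sec:general}

\subsection{Upper bound on the probability}

The upper bound comes from the standard device of computing the expected size of the kernel. The property that makes this possible is a finite-field analogue of Eisenbud's $1$-genericity \cite{Eis}.

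\begin{lem}\label{lem:uniform}
Let $M$ consist of the first $m$ rows and first $n$ columns of $G$. For each nonzero $w\in\F_q^n$, the vector $Mw$ is uniform on $\F_q^m$. Hence the expected number of lines in $\ker M$ is $q^{-m}(q^n-1)/(q-1)$.
\end{lem}

\begin{proof}
Let $w_t$ be the last nonzero coordinate of $w$. By \eqref{eq:label}, the $r$th coordinate of $Mw$ is $w_th_{\ell_{rt}}$ plus a polynomial in variables of smaller index. Since $\ell_{1t}<\cdots<\ell_{mt}$, each coordinate is uniform given the previous ones.
\end{proof}

\begin{thm}\label{thm:upper}
If $\lambda$ has Durfee size $d$, then $P_\lambda(q)\le q^{-1}+q^{-2}+\cdots+q^{-d}$.
\end{thm}

\begin{proof}
The right side is the expected number of lines in $\ker G$, and a singular matrix has at least one.
\end{proof}

\subsection{Lower bound on the probability}

Let $Z$ be the event that either $G'$ is nonsingular and $G$ is singular, or $G'$ is singular and $x=0$.

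\begin{prop}\label{prop:lower}
Let $d\ge2$. The event $Z$ has probability $1/q$ and implies $s_\lambda\mapsto0$. Moreover,
\[
P_\lambda(q)\ge\frac1q+\max\{P(X\setminus Y),\,P(Y\setminus X)\}.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:border}(a) and (b), $Z$ has conditional probability $1/q$ given that $G'$ is nonsingular, and also given any value of $j$. By part (c), $G$ is singular on $Z$. On $X\setminus Y$, both $G$ and $G'$ are singular and $x\ne0$, so this event is disjoint from $Z$. This proves the bound with $X\setminus Y$, and conjugation gives the other.
\end{proof}

\subsection{The second term}

\begin{defn}
Let $d\ge2$. We say that $\lambda$ is \emph{separated} if exactly one of $X$ and $Y$ holds for some $H\in1+z\F_p[[z]]$.
\end{defn}

This property depends on $p$ and is preserved by conjugation. The next proposition shows that one such series determines the coefficient of $q^{-2}$.

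\begin{prop}\label{prop:gap}
If $\lambda$ is separated, then $P_\lambda(q)>1/q$ and $P_\lambda(q)\ge q^{-1}+q^{-2}-|\lambda|q^{-3}$.
\end{prop}

\begin{proof}
By conjugation, we may assume that some $H_0$ over $\F_p$ lies in $Y\setminus X$. The events involve only $h_1,\ldots,h_n$, where $n=\ell_{dd}$, so $P(Y\setminus X)>0$. Proposition~\ref{prop:lower} gives the first claim.

Over $\overline{\F}_p$, let $\mathcal I\subseteq\mathbb A^n\times\mathbb P^{d-2}$ be the set of pairs $(h,[w])$ with
\[
G_{m1}w_1+\cdots+G_{m,d-1}w_{d-1}=0\qquad(1\le m\le d).
\]
Let $\mathcal I_t$ be the part on which $w_t=1$ is the last nonzero coordinate. There the equations can be solved successively for $h_{\ell_{1t}},\ldots,h_{\ell_{dt}}$, so $\mathcal I_t$ is an affine space of dimension $n-d+t-1$. By Krull's theorem, every component of $\mathcal I$ has dimension at least $n-2$. Therefore $\mathcal I_{d-1}\cong\mathbb A^{n-2}$ is dense in $\mathcal I$.

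Since $H_0\notin X$, some maximal minor $\Delta$ of the first $d-1$ rows of $G$ is nonzero at $H_0$. Since $H_0\in Y$, this minor is not identically zero on $\mathcal I$. So it restricts to a nonzero polynomial on $\mathcal I_{d-1}$.

Give $w_t$ the positive weight $\beta_{d-1}-\beta_t$ for $t<d-1$. The equations are then homogeneous, so the restriction of $\Delta$ is homogeneous of weight at most $\sum_m\ell_{mm}=|\lambda|$. In particular its degree is at most $|\lambda|$. By the Schwartz--Zippel lemma, it is nonzero at $(1-|\lambda|/q)q^{n-2}$ or more points of $\mathcal I_{d-1}(\F_q)$.

At each such point we have $h\in Y\setminus X$. Also $G'$ has corank one there, so $h$ determines $[w]$. Hence $P(Y\setminus X)\ge q^{-2}(1-|\lambda|/q)$, and Proposition~\ref{prop:lower} applies.
\end{proof}

\subsection{The field with two elements}

Theorem~\ref{thm:upper} bounds $P_\lambda(q)$ away from $1$ when $q\ge3$. The remaining field needs a further argument. For $d\geq 2$, call $\alpha_d-\alpha_{d-1}$ and $\beta_d-\beta_{d-1}$ the \emph{top gaps} of $\lambda$.

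\begin{prop}\label{prop:two}
For every $\lambda$ we have $P_\lambda(2)\le11/12$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:upper} we may assume $d\ge3$. Let $c_m$ be the corank of $G^{(m)}$, and put $\sigma_m=P(c_m=0)$ and $\sigma=\sigma_d$. Lemma~\ref{lem:border}(a) gives $\sigma_{m-1}\le2\sigma_m$. Lemma~\ref{lem:uniform} gives $P(c_m=1)+3P(c_m\ge2)\le1$, that is, $P(c_m\ge2)\le\sigma_m/2$.

Let $W$ be the event that $G'$ is singular and $\ell_{dj}\ne\ell_{id}$. By Lemma~\ref{lem:border}(b), $x=y$ has conditional probability $1/2$ on $W$. By parts (a) and (c),
\begin{align*}
\tfrac12P(W)&\le P(c_{d-1}\ge2)+P(c_{d-1}=1,\ x=y=1)+P(c_{d-1}=1,\ x=y=0)\\
&\le\tfrac12\sigma_{d-1}+(\sigma-\tfrac12\sigma_{d-1})+2P(c_d\ge2)\le2\sigma.
\end{align*}
Thus $P(W)\le4\sigma$. Let $X'$ and $Y'$ be the events $X$ and $Y$ for $\mu$. They say that $G'$ is singular with $i\le d-2$ and with $j\le d-2$, respectively.

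Suppose the top gaps differ, say $\ell_{d,d-1}>\ell_{d-1,d}$. Then $W$ holds whenever $G'$ is singular and $Y'$ fails. Lemma~\ref{lem:uniform} gives $P(Y')<1/2$, so $4\sigma\ge1-\sigma_{d-1}-\frac12\ge\frac12-2\sigma$.

Suppose the top gaps are equal. Then $W$ holds whenever exactly one of $X'$ and $Y'$ does. We apply Lemma~\ref{lem:border} to $\mu$. If $G'$ is singular and neither event holds, then $c_{d-2}=0$, so this case has probability at most $\sigma_{d-2}/2$. Also
\[
P(X'\cap Y')\le P(c_{d-2}\ge2)+2P(c_{d-1}\ge2)\le\tfrac12\sigma_{d-2}+\sigma_{d-1}.
\]
Hence $4\sigma\ge1-2\sigma_{d-1}-\sigma_{d-2}\ge1-8\sigma$. In both cases $\sigma\ge1/12$.
\end{proof}

\section{The shapes with probability $1/q$}\label{sec:class}

Call $\lambda$ \emph{exceptional} if it is a hook, a rectangle, or a staircase, or if $p=2$ and $\lambda=(5,2,1,1,1)$. We show that all other shapes are separated. Every series in this section has coefficients in $\F_p$. The first lemma uses only the labels.

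\begin{lem}\label{lem:gaps}
Let $d\ge2$. If the top gaps differ, then $\lambda$ is separated. If they are equal, $d\ge3$, and $\mu$ is separated, then $\lambda$ is separated.
\end{lem}

\begin{proof}
It suffices to find $H$ for which $G'$ has corank one, $j=d-1$, and $\ell_{d,d-1}>\ell_{id}$. Indeed, we can then change $h_{\ell_{d,d-1}}$ to give $x$ any value without affecting $G'$ or $y$. We make exactly one of $x$ and $y$ zero and apply Lemma~\ref{lem:border}(c).

If the top gaps differ, we may assume $\ell_{d,d-1}>\ell_{d-1,d}$ by conjugation. Use Lemma~\ref{lem:border}(a) repeatedly to make $G^{(1)},\ldots,G^{(d-2)}$ nonsingular and $G'$ singular. This $H$ is as required.

In the second case, after conjugating if necessary, there is an $H$ for which the first $d-2$ rows of $G'$ are dependent and its first $d-2$ columns are independent. Then $G'$ has corank one, $j=d-1$, and $i\le d-2$. So $\ell_{id}<\ell_{d-1,d}=\ell_{d,d-1}$.
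\end{proof}

From now on both top gaps equal $s$. Put $a=\alpha_{d-1}$, $b=\beta_{d-1}$, and $N=a+b+1$.

\begin{lem}\label{lem:base}
If $d=2$ and $\lambda$ is not exceptional, then $\lambda$ is separated.
\end{lem}

\begin{proof}
Here $\lambda=(a,a+s\mid b,b+s)$, and we may assume $a\ge b$. When $\gamma(a,b)=0$ we have $x=\gamma(a+s,b)$ and $y=\gamma(a,b+s)$, so
\[
D:=y-x=\sum_{t=1}^sh_{a+t}\,\eps_{b+s+1-t}.
\]
This does not involve $h_{N+s}$, which can be adjusted to make $x=0$. So it suffices to find $H$ with $\gamma(a,b)=0$ and $D\ne0$.

\medskip
\noindent\textbf{Case 1:} $a=0$. Then $b=0$, $\gamma(a,b)=h_1$, and $D=-h_{s+1}-\eps_{s+1}$. The values $s=1,2$ give the exceptional shapes $(2,2)$ and $(3,2,1)$. For odd $s\ge3$, the series $H=1+z^2$ gives $D=\pm1$. For even $s\ge4$, the series $1+z^2+z^{s-1}$ gives $D=-2$. For even $s\ge6$, the series $1+z^2+z^{s-3}$ gives $D=3$. Only $s=4$ with $p=2$ is left, and this is $(5,2,1,1,1)$.

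\medskip
\noindent\textbf{Case 2:} $a\ge1$ and $s\ne b+1$. If $a=b$ and $s=1$, then $H=1+z^{a+1}$ gives $\gamma(a,b)=0$ and $D=-1$. Otherwise take
\[
H=1+z+z^{a+s}+cz^N,
\]
with $c$ chosen to make $\gamma(a,b)=0$. Here $a+s\ne N$, and $c=0$ if $a+s>N$. So only $t=s$ contributes to $D$. Since $b+1<\min(a+s,N)$, we get $D=\eps_{b+1}=(-1)^{b+1}$.

\medskip
\noindent\textbf{Case 3:} $a\ge1$ and $s=b+1$. If $b=0$, then $\lambda$ is a rectangle. If $a=b=1$, then $\lambda=\delta_4$. So assume $a\ge2$ and $b\ge1$. Take $h_m=0$ for $a<m<N-1$, and take $h_{N-1}=1$ and $h_N=h_1$. Then $\gamma(a,b)=h_N+\eps_1=0$ and
\[
D=\eps_{b+2}+h_1\eps_{b+1}=-\sum_{m=2}^{b+2}h_m\eps_{b+2-m}.
\]
It remains to choose $h_1,\ldots,h_a$; those not mentioned below are zero.
\begin{itemize}
\item If $a=2$, then $N-1=b+2$ and $D=-1$.
\item If $a\ge b+2$, take $h_{b+2}=1$. Then $D=-1$.
\item If $3\le a\le b+1$, take $h_1=h_a=1$. Then $D=-\eps_{b+2-a}$, which is $\pm1$ because $1\le b+2-a\le2<a$. \qedhere
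\end{itemize}
\end{proof}

For larger $d$ we describe the kernel of $G'$ by polynomials. Let
\[
B(\mu)=\{\mu_t+b+1-t:1\le t\le b+1\}.
\]
Let $K(\mu,H)$ be the space of polynomials $f$ of degree at most $b$ such that $Hf$ has no term with exponent in $B(\mu)$. Conjugation gives a space $K(\mu',E)$ of polynomials of degree at most $a$.

\begin{lem}\label{lem:poly}
We have $\dim K(\mu,H)=\dim\ker G'$. Suppose this dimension is one, and let $f\in K(\mu,H)$ and $g\in K(\mu',E)$ be nonzero. If $[z^{N+s}]Hf=0$ and $[z^{N+s}]Eg\ne0$, then $\lambda$ is separated.
\end{lem}

\begin{proof}
By \cite[(I.1.7)]{Mac}, the set $B(\mu)$ consists of the integers in $[0,b]$ other than $b-\beta_1,\ldots,b-\beta_{d-1}$, together with $b+1+\alpha_1,\ldots,b+1+\alpha_{d-1}$. The polynomials $z^{b-t}E_{\le t}$ with $0\le t\le b$ are a basis of the polynomials of degree at most $b$, and
\[
H\,z^{b-t}E_{\le t}=z^{b-t}+\sum_{m\ge0}\gamma(m,t)z^{b+1+m}.
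\]
Thus $f=\sum_tw_tz^{b-t}E_{\le t}$ lies in $K(\mu,H)$ exactly when $w$ is supported on $\beta_1,\ldots,\beta_{d-1}$ and its coordinates there form a vector of $\ker G'$. Since $N+s=b+1+\alpha_d$, the coefficient $[z^{N+s}]Hf$ is the last row of $G$ applied to this vector.

In corank one, this coefficient is a nonzero multiple of $x$. By conjugation, $[z^{N+s}]Eg$ is a nonzero multiple of $y$. Now apply Lemma~\ref{lem:border}(c).
\end{proof}

\begin{lem}\label{lem:extend}
If $d\ge3$, $\mu$ is exceptional, and $\lambda$ is not, then $\lambda$ is separated.
\end{lem}

\begin{proof}
In each case we choose $f$ and $g$ with $\deg f\le b$, $\deg g\le a$, and $f(0)=1$, whose product is
\[
\nu=fg=1+\nu_\kappa z^\kappa+(\text{higher terms}),\qquad\kappa\ge1,\quad\nu_\kappa\ne0.
\]
We then set $r=N+s-\kappa$ and $H=(1+z^r)/f$, so that
\[
Hf=1+z^r,\qquad Eg=\nu/(1+z^r).
\]
We will always have $r>\kappa$. Since $\deg\nu<N$, it follows that $[z^{N+s}]Hf=0$ and $[z^{N+s}]Eg=-\nu_\kappa\ne0$. By Lemma~\ref{lem:poly}, it remains to check that $f$ spans $K(\mu,H)$ and that $g\in K(\mu',E)$.

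\medskip
\noindent\textbf{Case 1:} $\mu$ is a rectangle. Then $a,b\ge1$, $B(\mu)=[a+1,N]$, and $B(\mu')=[b+1,N]$. Also $s\ge2$, since $\lambda$ is not a rectangle. Let $g=1$. Let $f=1+z$ if $b=1$, and $f=1+z+z^b$ otherwise. Then $\kappa=1$ and $r>N$, so both memberships hold.

If $f^*\in K(\mu,H)$, then $f^*\equiv fg^*\pmod{z^{N+1}}$ for some $g^*$ of degree at most $a$. Both sides have degree less than $N$, so they are equal. As $\deg f=b$, the polynomial $g^*$ is constant.

\medskip
\noindent\textbf{Case 2:} $\mu$ is a staircase. Then $a=b\ge2$ and $B(\mu)=B(\mu')=\{1,3,\ldots,N\}$. Also $s\ne2$, since $\lambda$ is not a staircase. Let $f=1+z+z^b$ and $g=f(-z)$. Then $\nu$ has no odd terms, $\kappa=2$, and $\nu_2=\pm1$. Either $r=2b$ or $r>N$. So neither $Hf$ nor $Eg$ has an odd term of degree at most $N$, and both memberships hold.

If $f^*\in K(\mu,H)$, then $f^*g=(Hf^*)(Eg)$ has no odd terms of degree at most $N$, and hence none at all. Write $f=f_0(z^2)+zf_1(z^2)$, and likewise for $f^*$. The condition says that $f_1^*f_0=f_0^*f_1$. One of $f_0$ and $f_1$ equals $1$, so $f$ divides $f^*$. As $\deg f=b$, the quotient is constant.

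\medskip
\noindent\textbf{Case 3:} $p=2$ and $\mu=(5,2,1,1,1)$. Then $N=9$ and $B(\mu)=B(\mu')=\{1,2,3,5,9\}$. First let $s\ne4$. Take $f=1+z$ and $g=(1+z)^3$. Then $\nu=1+z^4$, and $r=s+5$ is at least $6$ and different from $9$. Since $Eg\equiv1+z^4+z^r\pmod{z^{10}}$, both memberships hold. The $2\times2$ matrix $G'$ has corank one because $G_{11}=h_1=1$.

For $s=4$ we instead take $H=1+z^3+z^9$, so that $E\equiv1+z^3+z^6\pmod{z^{10}}$. Here $\alpha=\beta=(0,4,8)$ and
\[
G=\begin{pmatrix}0&0&0\\0&1&*\\1&*&*\end{pmatrix},
\]
so $X$ holds and $Y$ fails.
\end{proof}

\begin{thm}\label{thm:main}
If $\lambda$ is exceptional, then $P_\lambda(q)=1/q$. Otherwise $P_\lambda(q)>1/q$ and
\[
\frac1q+\frac1{q^2}-\frac{|\lambda|}{q^3}\le P_\lambda(q)<\frac1q+\frac1{q^2}+\frac2{q^3}.
\]
\end{thm}

\begin{proof}
Hooks, rectangles, and staircases have probability $1/q$ by \cite[Proposition 3.1, Corollary 6.4, and Theorem 6.5]{A}. Example~\ref{ex:sporadic} treats the remaining exceptional shape.

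Suppose $\lambda$ is not exceptional, so that $d\ge2$. We show by induction on $d$ that $\lambda$ is separated. By Lemma~\ref{lem:gaps} we may assume that the top gaps are equal. For $d=2$, use Lemma~\ref{lem:base}. For $d\ge3$, use Lemma~\ref{lem:extend} if $\mu$ is exceptional. If it is not, use the induction hypothesis and Lemma~\ref{lem:gaps}. The bounds now follow from Proposition~\ref{prop:gap} and Theorem~\ref{thm:upper}.
\end{proof}

\section{Independence of staircases}\label{sec:indep}

The event $Z$ also settles \cite[Conjecture 8.7]{A}.

\begin{prop}
The events $s_{\delta_k}\mapsto0$ with $k$ odd are mutually independent, and so are those with $k$ even.
\end{prop}

\begin{proof}
Let $\lambda$ be any shape with $d\ge2$, and let $S$ be the set of $m<d$ for which $G^{(m)}$ is singular. We claim that $Z$ is independent of $S$.

If $G'$ is nonsingular, then $S$ is determined by variables of index less than $\ell_{dd}$. If $G'$ is singular with a given $j$, then $S$ contains $j,\ldots,d-1$, and the rest of $S$ is determined by variables of index less than $\ell_{dj}$. In both situations, Lemma~\ref{lem:border} shows that $Z$ has conditional probability $1/q$ given $S$. This proves the claim.

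For $\lambda=\delta_k$ we have $P_\lambda(q)=1/q$, so $Z$ is the event $s_{\delta_k}\mapsto0$. The blocks $G^{(d-1)},G^{(d-2)},\ldots$ are the Giambelli matrices of $\delta_{k-2},\delta_{k-4},\ldots$. Induction on $k$ finishes the proof.
\end{proof}

\section{The probability as a function of $q$}\label{sec:form}

\subsection{A shape with five rows}

Let $\rho(q)$ be the number of distinct roots in $\F_q$ of $2t^3-2t^2+2t-1$.

\begin{prop}\label{prop:five}
For $\lambda=(12,8,7,5,5)$ and odd $q$,
\[
P_\lambda(q)=1-\frac{q-1}{q^{10}}\Big(q^9-q^7-q^6-q^5+q^4+4q^3-3q^2-q+1-(q-1)^2\rho(q)\Big).
\]
\end{prop}

\begin{proof}
The rows of the Jacobi-Trudi matrix $(h_{\lambda_m-m+n})$ are strings of five consecutive variables, beginning at $h_{12},h_7,h_5,h_2,h_1$. The first row shares no variable with the others. So $1-P_\lambda(q)=(1-1/q)F$, where $F$ is the probability that the last four rows are independent.

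Let $V_e$ be the space of polynomials in $t$ of degree at most $e$, regarded as binary forms of degree $e$. Let $U=\langle1,t,t^4,t^6\rangle\subset V_6$. A subspace $W\subseteq U$ consists of relations among the last four rows exactly when the random functional $t^m\mapsto h_{m+1}$ vanishes on the product space $WV_4$. M\"obius inversion over subspaces gives
\[
F=\sum_{W\subseteq U}(-1)^wq^{\binom w2}q^{-\dim WV_4},\qquad w=\dim W.
\]

For $w\ge2$, let $g(W)$ be the degree of the greatest common divisor of the sextic forms in $W$, counting zeros at infinity. By the Hilbert--Burch theorem, the syzygies of a basis of $W$ form a free module on $w-1$ generators of positive degrees $m_1,\ldots,m_{w-1}$ with sum $6-g(W)$. Hence $\dim WV_4=5w-\sum_r\max(0,5-m_r)$. This equals $10-\max(0,g(W)-1)$ if $w=2$, and $11-g(W)$ if $w\ge3$.

We have $g(U)=0$. Among hyperplanes, $U_0=\langle1,t,t^4\rangle$ has $g=2$, the $q$ hyperplanes vanishing at a point of $\F_q$ have $g=1$, and the rest have $g=0$. So the sum of $q^{g(W)}$ over hyperplanes is $q^3+3q^2$.

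Next we count planes with $g\ge2$. Inside $U_0$, the plane $\langle1,t\rangle$ has $g=5$, the $q$ planes $\langle t-c,t^4-c^4\rangle$ have $g=3$, and the other $q^2$ planes have $g=2$.

A plane outside $U_0$ has no common zero at infinity. A monic polynomial of degree at least $2$ divides a plane of $U$ exactly when it reduces both $t^4$ and $t^6$ to polynomials of degree at most one, and this plane is then unique and lies outside $U_0$. In degree at least $4$, only $t^4$ qualifies. For $t^3-c_1t^2+c_2t-c_3$, the conditions are $c_2=c_1^2$ and $c_1(2c_3-c_1^3)=0$. So one plane has $g=4$, and $2(q-1)$ planes have $g=3$, with common divisors
\[
t^3-c\qquad\text{and}\qquad t^3-ct^2+c^2t-c^3/2\qquad(c\ne0).
\]
All $q^2$ monic quadratics qualify. Of these, $1+(q-1)+(q-1)\rho(q)$ belong to the planes just listed. The other $q^2-q-(q-1)\rho(q)$ give planes with $g=2$.

There are $(q^2+1)(q^2+q+1)$ planes in all, so the sum of $q^{\max(0,g(W)-1)}$ over planes is
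\begin{align*}
\Sigma&=(q^2+1)(q^2+q+1)+(q-1)\big(2q^2-q-(q-1)\rho(q)\big)\\
&\qquad+(q^2-1)(3q-2)+(q^3-1)+(q^4-1)\\
&=2q^4+7q^3-3q^2-q+1-(q-1)^2\rho(q).
\end{align*}
Finally, $F=1-(q^3+q^2+q+1)q^{-5}+q^{-9}\Sigma-q^{-8}(q^3+3q^2)+q^{-5}$, which gives the formula.
\end{proof}

\begin{cor}
For $\lambda=(12,8,7,5,5)$, there is no modulus $m$ such that $P_\lambda(p)$ is a rational function of the primes $p\equiv1\pmod m$. In particular, \cite[Conjecture 5.8]{A} is false.
\end{cor}

\begin{proof}
The cubic is irreducible over $\Q$ with discriminant $-44$, so its Galois group is $S_3$. Over the abelian extension $\Q(e^{2\pi\sqrt{-1}/m})$, its Galois group still contains $A_3$. By the Chebotarev density theorem, $\rho(p)$ takes each of the values $0$ and $3$ for infinitely many primes $p\equiv1\pmod m$. No rational function does this.
\end{proof}

\subsection{Universality}

Let $R$ be the ring obtained from $\Z[q]$ by inverting $q$ and all $q^m-1$ with $m\ge1$. Let $\mathcal M$ be the $R$-module of functions on prime powers spanned by the $P_\lambda$. It contains $1=qP_{(1)}$.

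For a finite set $A$ of nonnegative integers, let $U_A$ be the span of the monomials $t^a$ with $a\in A$. For a polynomial $\phi$, put
\[
n_A(\phi)=\dim\{u\in U_A:u\phi\in U_A\}.
\]

\begin{lem}\label{lem:nullity}
Fix $b\ge1$, sets $A_1,\ldots,A_r$, and integers $k_1,\ldots,k_r$. The number of monic $\phi\in\F_q[t]$ of degree $b$ with $n_{A_1}(\phi)=k_1,\ldots,n_{A_r}(\phi)=k_r$ lies in $\mathcal M$.
\end{lem}

\begin{proof}
Let $|A|=m\ge2$ and $L>\max A$, and consider
\[
\lambda=(A+b\mid0,\,b,\,b+L,\,\ldots,\,b+(m-2)L).
\]
Put $\phi=\sum_{n=0}^b\eps_nt^{b-n}$, and let $\theta$ be the functional $t^n\mapsto h_{n+b+1}$. These are uniform and independent. The first two columns of $G$ are $(\theta(t^a))_{a\in A}$ and $(\theta(t^a\phi))_{a\in A}$. Given $\phi$, both columns vanish with probability $q^{-\dim(U_A+U_A\phi)}=q^{n_A(\phi)-2m}$.

The kernel of this $m\times2$ matrix contains $q+1$ lines if the matrix is zero, and one line if it has rank one. By Lemma~\ref{lem:uniform}, the expected number of lines is $(q+1)q^{-m}$. The labels in each later column exceed all labels to its left, so that column is uniform given the earlier ones. Hence
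\[
1-P_\lambda(q)=\Big(1-(q+1)q^{-m}+q^{1-2m-b}\sum_\phi q^{n_A(\phi)}\Big)\prod_{n=1}^{m-2}(1-q^{-n}).
\]
Therefore $\sum_\phi q^{n_A(\phi)}\in\mathcal M$. This also holds if $|A|\le1$, when the sum is $q^b$.

The number $n_A(\phi)$ is unchanged by translating $A$. It is additive over unions of sets placed one after another with gaps greater than $b$. So $\sum_\phi\Pi(q^{n_{A_1}(\phi)},\ldots,q^{n_{A_r}(\phi)})\in\mathcal M$ for every monomial $\Pi$, and hence for every polynomial $\Pi$ over $R$. Differences of distinct powers of $q$ are units of $R$. Lagrange interpolation therefore supplies a $\Pi$ equal to the indicator of the required values.
\end{proof}

\begin{lem}\label{lem:minors}
The number of $3\times n$ matrices over $\F_q$ in which some prescribed minors vanish and other prescribed minors do not lies in $\mathcal M$.
\end{lem}

\begin{proof}
Take $b=4n+1$ and write $\phi=\sum_m\phi_mt^m$. For $A_0=\{0\}\cup[n+1,b]$, we have $n_{A_0}(\phi)=1$ exactly when $\phi_1=\cdots=\phi_n=0$. Such a $\phi$ is given by the arbitrary constant $\phi_0$ and the arbitrary matrix
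\[
M=(\phi_{(r+1)n-c})_{1\le r\le3,\ 0\le c<n}.
\]
For a set $I$ of rows and a set $J$ of columns, let
\[
A=J\cup\big([n,b+n-1]\setminus\{(r+1)n:r\in I\}\big).
\]
If $u$ and $u\phi$ lie in $U_A$, then $\deg u<n$, so $u\in U_J$. For $u=\sum_{c\in J}u_ct^c$, the polynomial $u\phi-\phi_0u$ has exponents in $[n+1,b+n-1]$, and its coefficient at $(r+1)n$ is $\sum_cM_{rc}u_c$. Thus $n_A(\phi)$ is the nullity of the submatrix $M[I,J]$.

By Lemma~\ref{lem:nullity}, we can prescribe all these nullities. Sum over the prescriptions allowed by the given conditions, and divide by $q$ to account for $\phi_0$.
\end{proof}

The last step is von Staudt's classical encoding of arithmetic by incidences, which also underlies Mn\"ev's universality theorem \cite{Mn} and \cite{BB}.

\begin{thm}\label{thm:universal}
For any finite system of polynomial equations over $\Z$, the number of solutions in $\F_q$ lies in $\mathcal M$.
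\end{thm}

\begin{proof}
Introduce a variable for each intermediate sum and product. Without changing the number of solutions, we may then assume that the variables are $w_0=0$, $w_1=1$, $w_2,\ldots,w_r$, and that each equation has the form $w_a+w_b=w_c$ or $w_aw_b=w_c$.

Consider $3\times n$ matrices with columns $C_{ab}$ for $0\le a,b\le r$ and one more column $C_\infty$. Require that every $C_{ab}$ has nonzero third entry, that $C_{11}$ has no zero entry, and that $C_\infty$ has nonzero first entry and zero third entry. Scaling the $n$ columns and the first two rows is a free action of $(\F_q^\times)^{n+2}$ on these matrices. Each orbit has a unique member in which every $C_{ab}$ has third entry $1$, $C_{11}=(1,1,1)$, and $C_\infty$ has first entry $1$.

Now impose the following conditions, each of which says that a minor vanishes.
\begin{enumerate}[(i)]
\item The first entry of $C_{00}$ is zero, and each $C_{aa}$ is proportional to $C_{11}$ in rows $1,2$.
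\item Each $C_{ab}$ is proportional to $C_{aa}$ in rows $1,3$ and to $C_{bb}$ in rows $2,3$.
\item $\det(C_{10},C_{01},C_\infty)=0$.
\item For each equation $w_a+w_b=w_c$, we have $\det(C_{ab},C_{c0},C_\infty)=0$.
\item For each equation $w_aw_b=w_c$, the columns $C_{1b}$ and $C_{ac}$ are proportional in rows $1,2$.
\end{enumerate}
For a normalized matrix, (i)--(iii) say that $C_{ab}=(w_a,w_b,1)$ for some $w$ with $w_0=0$ and $w_1=1$, and that $C_\infty=(1,-1,0)$. Conditions (iv) and (v) then say that $w$ solves the system. So the number of matrices is $(q-1)^{n+2}$ times the number of solutions, and Lemma~\ref{lem:minors} applies.
\end{proof}

\section{Remaining questions}\label{sec:open}

\subsection{The conjectured upper bound}

Inequality \eqref{eq:conj} remains open. For $k=1$ it is an equality. For $k\ge2$ its right side is at least $q^{-1}+q^{-2}-q^{-3}$, so Theorem~\ref{thm:upper} gives
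\[
P_\lambda(q)<1-\prod_{i=1}^k(1-q^{-i})+\frac3{q^3}\qquad\text{for all $\lambda$ and $q$.}
\]
Closing this gap requires more than Lemma~\ref{lem:uniform}. To see this, take $a,b$ uniform in $\F_{q^d}$. The $\F_q$-linear map $t\mapsto at+bt^q$ sends each nonzero vector to a uniform one. It is singular with probability $q^{-2d}\big(1+(q^d-1)^2/(q-1)\big)$, which tends to $1/(q-1)$ as $d\to\infty$.

\subsection{The error in the lower bound}

We do not know whether $|\lambda|$ can be replaced by an absolute constant in Theorem~\ref{thm:main}. The constant $2$ works when the top gaps differ. In that case, given that $G^{(d-2)}$ is nonsingular and $G'$ is singular, the values $x$ and $y$ are uniform and independent. Theorem~\ref{thm:upper} and Lemma~\ref{lem:border} then give
\[
P(Y\setminus X)\ge\frac{q-2}{q-1}\cdot\frac1q\cdot\frac{q-1}{q^2}=\frac1{q^2}-\frac2{q^3}.
\]

\end{document}
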